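\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\setlist{itemsep=0.1em, topsep=0.2em, parsep=0.1em}

\title{Optimal fingerprints in the hypergraph container theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how small the fingerprints can be in the hypergraph container theorem, as formulated by Nenadov and Pham. If the edges of an $N$-vertex hypergraph carry a $(p,K)$-uniformly-spread measure and containers are to span measure less than $\eps \le 1/2$, then, up to rounding, the optimal bound is
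\[
  \Big(\frac{(K-1)^2}{8K\eps} + O\big((K/\eps)^{2/3}\big)\Big) Np,
\]
however large the edges are. The main tool is a container theorem with a separate parameter for each set size, which we prove using the random greedy process.
\end{abstract}

\section{Introduction}

The hypergraph container theorem of Balogh, Morris and Samotij \cite{bms} and Saxton and Thomason \cite{st} places every independent set of a well-distributed hypergraph inside an almost independent set, its \emph{container}. The container is determined by a small subset of the independent set, its \emph{fingerprint}. The size of the fingerprints governs the number of containers, and with it the strength of most applications (see the survey \cite{icm}). Much work has gone into reducing this size, especially for hypergraphs of large uniformity \cite{bs, cc, cs}. Here we find the optimal size, including the leading constant, in the version of the theorem due to Nenadov and Pham \cite{np}.

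Throughout, $\cH$ is a hypergraph with non-empty edges on a set $V$ of $N$ vertices. It is an \emph{$(\le \ell)$-graph} if no edge has more than $\ell$ vertices. Write $\langle X \rangle$ for the family of all subsets of $V$ containing $X$. Following \cite{np}, a probability measure $\nu$ on $2^V$ is \emph{$(p,K)$-uniformly-spread} if
\[
  \nu(\langle X \rangle) \le K p^{|X|-1}/N \qquad \text{whenever } \emptyset \ne X \subseteq V.
\]
Nenadov and Pham proved that if an $(\le \ell)$-graph supports such a measure, then each independent set $I$ has a fingerprint $F \subseteq I$ of size at most $TNp$ and a container $C = C(F)$ with $I \subseteq C \cup F$ and $\nu(\cH[C]) < \eps$. Here $T = T(\ell, K, \eps)$, and the notation $C = C(F)$ means that $C$ depends on $I$ only through $F$. Our main result makes no assumption on the sizes of the edges.

\begin{theorem} \label{thm:main}
There is an absolute constant $c$ for which the following is true. Let $K \ge 1$ and $\eps, p \in (0,1]$, and put
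\[
  T = \frac{(K-1)^2}{8K\eps} + c \Big(\frac{K}{\eps}\Big)^{2/3}.
\]
If a hypergraph $\cH$ supports a $(p,K)$-uniformly-spread measure $\nu$, then for each independent set $I$ there are sets $F$ and $C = C(F)$ with $F \subseteq I \subseteq C$, $|F| \le TNp + 1$ and $\nu(\cH[C]) < \eps$.
\end{theorem}

The additive $1$ can be traded for an extra $K/(2\eps)$ in $T$. Indeed, $1 < KNp/(2\eps)$ unless $KNp \le 2\eps$. In the latter case we may take $F = \emptyset$ and $C = \{v : \{v\} \notin \cH\}$, since $\nu(\cH[C]) \le \binom{N}{2} Kp/N < \eps$. Thus the theorem of \cite{np} holds as stated there with $T = O(K/\eps)$. The main term in Theorem~\ref{thm:main} cannot be improved.

\begin{theorem} \label{thm:lower}
Let $0 < \eps \le 1/2$, $K > 1 + 4\eps$ and $0 \le T < (K-1)^2/(8K\eps)$. There are $(\le 2)$-graphs supporting $(p,K)$-uniformly-spread measures, with $Np$ arbitrarily large, for which the conclusion of Theorem~\ref{thm:main} fails with this $T$, even if $I \subseteq C$ is relaxed to $I \subseteq C \cup F$.
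\end{theorem}

When $K \le 1 + 4\eps \le 3$ the main term is at most $1$. The two theorems therefore determine the best $T$ to within $O((K/\eps)^{2/3})$ for all $K \ge 1$, $\eps \le 1/2$ and $\ell \ge 2$.

For comparison, the value of $T$ in \cite{np} is exponential in $\ell^2$. Polynomial dependence on the uniformity goes back to Balogh and Samotij \cite{bs}, and Theorem~A of Campos and Samotij \cite{cs} gives $T = O(\ell^2 K/\eps)$ for $\ell$-uniform hypergraphs. Campos and Cheng \cite{cc} present an argument lowering $\ell^2$ to $\ell$, and their main theorem gives $T = O((K/\eps) \log N \log \ell)$. Ortega \cite{ortega} proved their conjectured large deviation inequality, which has a factor of $\log \ell$, up to a further factor of $\log N$, and reports that Han and Zhan have announced a full proof. One may always discard the edges of size above $2K/\eps$, but substituting this value for $\ell$ leaves all of these bounds on $T$ superlinear in $K/\eps$.

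Behind Theorem~\ref{thm:main} is the following result. As in \cite{cs}, a container is certified by a cheap cover without singletons, but now the cost of a set has its own parameter for each size.

\begin{theorem} \label{thm:cover}
Let $\ell \ge 2$ and $q_2 \ge \dots \ge q_\ell > 0$, and let $\cH$ be an $(\le \ell)$-graph. For each independent set $I$ there are sets $F$ and $C = C(F)$ with $F \subseteq I \subseteq C$, and a family $\cG$ of sets of sizes between $2$ and $\ell$, such that every edge of $\cH[C]$ contains a member of $\cG$,
\[
  |F| \le 2^{47} N \sum_{s=2}^{\ell} \frac{q_s}{s}
  \qquad \text{and} \qquad
  \sum_{G \in \cG} q_{|G|}^{|G|-1} \le |C|.
\]
\end{theorem}

The constant sequence $q_s = p$ is the setting of \cite[Theorem~A]{cs}, and gives $|F| = O(Np \log \ell)$. As soon as the sequence decays slightly, say $q_s = p/\log^2 s$, we get $|F| = O(Np)$ for all $\ell$. We do not know whether $\sum_s q_s/s$ can be replaced by $\max_s q_s \log s$, nor the true order of the error term in Theorem~\ref{thm:main}.

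\section{Proof}

We use the minimal fragments of Park and Pham \cite{pp}, which Campos and Cheng \cite{cc} adapted to containers. One grows a random independent set, and bounds the number of large fragments by inserting most of a fragment into the random set and then recovering it. The difficulty is that our random set has to stay within an arbitrary down-set, which may allow only part of the fragment to be inserted. In the argument of \cite{cc} (see also \cite{ortega}) the remaining vertices are specified at a cost of $N$ each, which leads to the factor $\log N$. The new idea is to recover these vertices by induction on the size of the fragment. Testing whether an entire set lies in $I$, as we do in Lemma~\ref{lem:reduction}, is an idea from \cite{cs}. The last stage in the proof of Theorem~\ref{thm:main} is the maximum-degree algorithm of Kleitman and Winston \cite{kw}.

A \emph{complex} is a non-empty family $\cD \subseteq 2^V$ closed under taking subsets. Its members are \emph{faces}, and all other subsets of $V$ are \emph{non-faces}. For a face $L$, let
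\[
  \cD_L = \{S \subseteq V : L \cup S \in \cD\}
  \qquad \text{and} \qquad
  C_L = \{v \in V : L \cup \{v\} \in \cD\}.
\]
Then $\cD_L \subseteq \cD$ is again a complex, and all its faces lie in $C_L$.

The \emph{random greedy process} in $\cD$ is defined as follows. Each vertex \emph{arrives} at the times of its own Poisson process of rate one, these processes being independent. We start with $L = \emptyset$. When $v$ arrives, it is accepted and added to $L$ if $L \cup \{v\} \in \cD$, and rejected otherwise. Let $L_t$ be the face at time $t$, so that $\Ex|L_t| \le tN$. After time $s$, the process accepts the same arrivals as a process started afresh in $\cD_{L_s}$. We also need the following property, a pathwise relative of a monotonicity used in \cite{ortega}.
\begin{itemize}
\item[($*$)] Suppose that $L_t \cup P \in \cD$, and insert extra arrivals of vertices of $P$. Then, for each $s \le t$, the new face at time $s$ consists of $L_s$ and the vertices inserted up to time $s$.
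\end{itemize}
This follows by induction along the arrivals. A vertex of $L_t \cup P$ is accepted in both runs. Any other vertex was rejected in the original run, and is rejected again because the current face is no smaller.

The next lemma is the heart of the proof. It says that the process shrinks all non-faces by a constant factor, apart from those covered by a cheap family.

\begin{lemma} \label{lem:greedy}
For all $j \in \mathbb{N}$ and $t > 0$ and every complex $\cD$, there is a family $\cG \subseteq 2^V$, determined by the arrivals in $(0,t]$, such that:
\begin{enumerate}[(i)]
\item every $G \in \cG$ is a non-face of $\cD_{L_t}$ with $2j/3 < |G| \le j$;
\item every non-face of $\cD$ of size at most $j$ contains either a member of $\cG$ or a non-face of $\cD_{L_t}$ of size at most $2j/3$;
\item $\Ex \sum_{G \in \cG} t^{|G|-1} \le 2^{12j} N$.
\end{enumerate}
\end{lemma}

\begin{proof}
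We use induction on $j$, making all choices according to fixed orderings. For $j = 1$, let $\cG$ consist of the singletons that are non-faces of $\cD$.

Let $j \ge 2$. Put $k = \lceil j/2 \rceil$, so that $j/2 \le k \le 2j/3$, and $\tau = t/4$. For $i \in \{1,2\}$ and a complex $\cD'$, let $\cR_i(\cD')$ be the family given by the induction hypothesis for $k$, $\tau$ and $\cD'$, using the arrivals in $(i\tau, (i+1)\tau]$. Write $\cR_i = \cR_i(\cD_{L_{i\tau}})$. Conditioning on the arrivals up to time $i\tau$, we get
\begin{equation} \label{eq:roots}
  \Ex \sum_{R \in \cR_i} \tau^{|R|-1} \le 2^{12k} N.
\end{equation}
Call a non-face of $\cD$ \emph{short} if it has size at most $j$. For each set $X$ which contains a short non-face, fix one such non-face $\chi(X) \subseteq X$.

\medskip
\textbf{Constructing $\cG$.} Given a short non-face $E$, let
\[
  d(s) = \min \{ |U| : U \subseteq E, \ L_s \cup U \notin \cD \}.
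\]
This function is non-increasing and $d(0) \le j$. If $d(t) \le 2j/3$ then $E$ satisfies (ii), so assume that $d(t) > 2j/3$. We construct a set $G \subseteq E$ to put in $\cG$.

Let $Y \subseteq E$ be inclusion-minimal such that $L_t \cup Y$ contains a short non-face. Then $|Y| \ge d(t) > 2j/3$, and minimality gives
\begin{equation} \label{eq:fragment}
  Y \cap L_t = \emptyset \qquad \text{and} \qquad Y \subseteq \chi(L_t \cup Y).
\end{equation}
As $d$ decreases by less than $j/3$ on $[0,t]$, we can choose $i \in \{1,2\}$ with
\begin{equation} \label{eq:slow}
  d((i+1)\tau) > d(i\tau) - j/6.
\end{equation}
Take $U \subseteq E$ of size $d(i\tau)$ with $L_{i\tau} \cup U \notin \cD$. We have $|U \setminus Y| < j/3 \le k \le |U|$, so there is a partition $U = U' \cup S$ with $|U'| = k$ and $S \subseteq Y$. Since $|S| \le j/2 < d(t)$, the set $L_t \cup S$ is a face.

Consider the process in $\cD' = \cD_{L_{i\tau} \cup S}$ driven by the arrivals in $(i\tau, (i+1)\tau]$. By ($*$), it ends with the complex $\cD_{L_{(i+1)\tau} \cup S}$. By \eqref{eq:slow}, any non-face of this last complex inside $U'$ has size at least
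\[
  d((i+1)\tau) - |S| > |U| - j/6 - |S| = k - j/6 \ge 2k/3.
\]
However, $U'$ is a non-face of $\cD'$ of size $k$. Properties (i) and (ii) for $k$ therefore give a set $R \subseteq U'$ with
\begin{equation} \label{eq:R}
  R \in \cR_i(\cD_{L_{i\tau} \cup S}) \qquad \text{and} \qquad |R| > 2k/3 \ge j/3.
\end{equation}
Set $G = Y \cup R$, and let $\cG$ be the family of all sets obtained in this way. Since $Y \subseteq G \subseteq E$, properties (i) and (ii) hold.

\medskip
\textbf{Bounding the weight of $\cG$.} For each $G \in \cG$, fix one set $E$ which produced it and \emph{record} the tuple
\[
  \theta = (i, R, Q, P, S), \qquad \text{where } Q = Y \cap R \text{ and } P = Y \setminus R.
\]
Note that $G$ is the disjoint union of $R$ and $P$, that $Q \subseteq R$, and that $S \subseteq P$. Moreover $|P| \le |E| - |R| < 2j/3 < d(t)$, so
\begin{equation} \label{eq:P}
  L_t \cup P \in \cD.
\end{equation}

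Now fix a tuple $\theta$ with $i \in \{1,2\}$, $Q \subseteq R$ and $S \subseteq P \subseteq V \setminus R$. Let $\cA_\theta$ be the event that $\theta$ is recorded, and let $\cB_\theta$ be the event that
\begin{enumerate}[(a)]
\item $R \in \cR_i$, the set $\chi(L_t \cup Q)$ is defined, and $P \subseteq \chi(L_t \cup Q)$;
\item each vertex of $P$ arrives exactly once in $(0,t]$, namely in $(0,\tau]$ if it lies in $S$ and in $(3\tau, t]$ otherwise.
\end{enumerate}
We claim that
\begin{equation} \label{eq:switch}
  \Pr(\cB_\theta) \ge \tau^{|P|} \Pr(\cA_\theta).
\end{equation}
Take an outcome in $\cA_\theta$. No vertex of $P$ arrives in $(0,t]$: by \eqref{eq:P} it would be accepted, contradicting \eqref{eq:fragment}. Insert one arrival for each vertex of $P$, at any times allowed by (b). By ($*$) and \eqref{eq:P}, the new face at time $i\tau$ is $L_{i\tau} \cup S$. The arrivals in $(i\tau, (i+1)\tau]$ are unchanged, so \eqref{eq:R} shows that $R \in \cR_i$ in the new outcome. The new face at time $t$ is $L_t \cup P$, and its union with $Q$ is $L_t \cup Y$, so the rest of (a) follows from \eqref{eq:fragment}. Hence the new outcome lies in $\cB_\theta$. A vertex has no arrival in $(0,t]$ with probability $e^{-t}$, and has a single arrival, lying in a prescribed quarter of $(0,t]$, with probability $\tau e^{-t}$. Conditioning on the arrivals of the vertices outside $P$ now gives \eqref{eq:switch}.

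In any outcome, and for given $i$ and $R \in \cR_i$, the event $\cB_\theta$ holds for at most $2^{k+j}$ tuples $\theta$. Indeed, there are at most $2^k$ choices for $Q$, then at most $2^j$ choices for $P$ by (a), and $S$ is determined by (b). Together with \eqref{eq:switch} and \eqref{eq:roots}, this yields
\[
  \Ex \sum_{G \in \cG} \tau^{|G|-1}
  = \sum_\theta \tau^{|R|-1+|P|} \Pr(\cA_\theta)
  \le \sum_\theta \tau^{|R|-1} \Pr(\cB_\theta)
  \le 2^{k+j} \cdot 2 \cdot 2^{12k} N.
\]
Replacing $\tau$ by $t$ costs a factor of at most $4^{j-1}$. As $3j + 13k \le 12j$, we obtain (iii).
\end{proof}

Applying Lemma~\ref{lem:greedy} at every scale gives one face which does most of the work.

\begin{lemma} \label{lem:face}
Let $\ell \ge 2$ and $q_2 \ge \dots \ge q_\ell > 0$, and put $\sigma = \sum_{s=2}^\ell q_s/s$. For every complex $\cD$ on $V$ there are a face $L$ with $|L| \le 2^{47} \sigma N$ and a family $\cG$ of non-faces of $\cD_L$, of sizes between $2$ and $\ell$, such that
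\[
  \sum_{G \in \cG} q_{|G|}^{|G|-1} \le |C_L|
\]
and every non-face $E \subseteq C_L$ of $\cD$ with $|E| \le \ell$ contains a member of $\cG$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N = 0$ being trivial. Let $j_1 = \ell$ and $j_{i+1} = \lfloor 2j_i/3 \rfloor$, stopping when $j_h = 2$ and $j_{h+1} = 1$. Run the random greedy process for $h$ consecutive periods, of lengths $t_i = 2^{42} q_{j_{i+1}+1}$, and let $L$ be the final face. Let $\cG_i$ be given by Lemma~\ref{lem:greedy} for $j_i$, $t_i$ and the complex at the start of the $i$-th period, and set $\cG = \cG_1 \cup \dots \cup \cG_h$. By (i), the members of $\cG$ are non-faces of $\cD_L$ with sizes between $2$ and $\ell$.

Suppose that a non-face $E$ of $\cD$ with $|E| \le \ell$ contains no member of $\cG$. Repeated use of (ii) shows that, after the $i$-th period, $E$ contains a non-face of the current complex of size at most $j_{i+1}$. In the end it contains a singleton non-face of $\cD_L$, so $E \not\subseteq C_L$.

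Each $G \in \cG_i$ has $q_{|G|} \le 2^{-42} t_i$ and $|G| - 1 \ge |G|/2 > j_i/3$. Thus (iii) gives
\[
  \Ex \sum_{G \in \cG} q_{|G|}^{|G|-1} \le \sum_{i=1}^h 2^{-14 j_i} \, 2^{12 j_i} N \le N/12.
\]
For $i < h$ we have $q_{j_{i+1}+1} \le 3 \sum_{j_{i+2} < s \le j_{i+1}} q_s/s$, and also $q_2 \le 2\sigma$. Hence $\Ex|L| \le N \sum_i t_i \le 5 \cdot 2^{42} \sigma N$. By Markov's inequality, there is an outcome in which
\[
  |L| \le 2^{46} \sigma N \qquad \text{and} \qquad \sum_{G \in \cG} q_{|G|}^{|G|-1} \le N/2.
\]
If $|C_L| \ge N/2$, we are done. Otherwise, apply the induction hypothesis to $\cD_L$ on the ground set $C_L$, obtaining $L'$ and $\cG'$ with $|L'| \le 2^{46} \sigma N$. Then $L \cup L'$ and $\cG'$ are as required, because every non-face of $\cD$ is a non-face of $\cD_L$.
\end{proof}

The reason for working with arbitrary complexes is that one suitable face in each of them is enough to produce containers.

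\begin{lemma} \label{lem:reduction}
Suppose that in every complex $\cD$ consisting of independent sets of $\cH$ we have chosen a face $L(\cD)$. Then for each independent set $I$ there is such a complex $\cD$ for which $F = L(\cD)$ and $C = \{v : F \cup \{v\} \in \cD\}$ satisfy $F \subseteq I \subseteq C$. Moreover, $\cD$ depends on $I$ only through $F$.
\end{lemma}

\begin{proof}
Let $\cD^1$ be the complex of all independent sets. As long as $\cD^i$ is non-empty, put
\[
  F_i = L(\cD^i) \qquad \text{and} \qquad \cD^{i+1} = \cD^i \setminus \langle F_i \rangle.
\]
The family $\cD^{i+1}$ is closed under taking subsets and does not contain $F_i$. Thus the sets $F_i$ are distinct and the sequence ends with the empty family. Given $I$, let $i$ be the last index with $I \in \cD^i$. Then $F_i \subseteq I$, and $F_i \cup \{v\} \in \cD^i$ for all $v \in I$. Take $\cD = \cD^i$.
\end{proof}

Every edge of $\cH$ is a non-face of every complex of independent sets, so Theorem~\ref{thm:cover} follows at once from Lemmas~\ref{lem:face} and~\ref{lem:reduction}. For Theorem~\ref{thm:main}, we use Lemma~\ref{lem:face} to pass to a graph at a negligible cost.

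\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cD$ be a complex of independent sets. By Lemma~\ref{lem:reduction}, it suffices to find a face $L$ with $|L| \le TNp + 1$ and $\nu(\cH[C_L]) < \eps$. Put $a = 2(K/\eps)^{1/3} \ge 2$, and apply Lemma~\ref{lem:face} with
\[
  \ell = \lceil a^4 \rceil, \qquad q_2 = a^2 p, \qquad q_s = a^{4/(s-1)} p \quad (3 \le s \le \ell).
\]
Here $\sigma \le a^2 p + a^{4/3} p \log \ell = O(a^2 p)$, so we obtain a face $L$ of size $O(a^2 Np)$, together with a family $\cG$. Let $\Gamma$ be the graph formed by the two-element members of $\cG$. It has at most $N/(a^2 p)$ edges.

Since $\sum_{E} \nu(E) |E| = \sum_v \nu(\langle \{v\} \rangle) \le K$, the edges of $\cH$ of size above $\ell$ have total measure at most $K/a^4$. The edges containing some $G \in \cG$ with $|G| \ge 3$ also have total measure at most $K/a^4$, because $\nu(\langle G \rangle) \le K a^{-4} q_{|G|}^{|G|-1}/N$. Therefore
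\begin{equation} \label{eq:graph}
  \nu(\cH[C]) \le \frac{2K}{a^4} + e(\Gamma[C]) \, \frac{Kp}{N} \qquad \text{for all } C \subseteq C_L.
\end{equation}
In particular, $\nu(\cH[C_L]) \le 2K/a^2$. Write $n = |C_L|$. Every edge outside $\cH[C_L]$ contains one of the other $N - n$ vertices, so $1 - 2K/a^2 \le (N-n)K/N$. That is,
\begin{equation} \label{eq:n}
  n \le (1 - 1/K + 2/a^2) N.
\end{equation}

Now set $m = (1 - \frac{1}{4a}) \frac{\eps N}{Kp}$. While $\Gamma[C_L]$ has at least $m$ edges, add one of its vertices of maximum degree to $L$. This keeps $L$ a face. It also removes all neighbours of the added vertex from $C_L$, since the edges of $\Gamma$ are non-faces of $\cD_L$. When we stop, \eqref{eq:graph} and $2K/a^4 = \eps/(4a)$ give $\nu(\cH[C_L]) < \eps$.

Suppose that after $x$ steps $\Gamma[C_L]$ still has at least $m$ edges, and let $\Delta$ be its maximum degree. The maximum degree never increases, so each earlier step removed at least $\Delta$ vertices, and at least $2m/\Delta$ vertices remain. Hence
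\[
  n \ge x\Delta + 2m/\Delta \ge \sqrt{8mx}.
\]
There are thus at most $n^2/(8m) + 1$ steps in total. By \eqref{eq:n},
\[
  \frac{n^2}{8m} \le \Big( \big(1 - 1/K\big)^2 + O(1/a) \Big) \frac{K}{8\eps} \, Np = \Big( \frac{(K-1)^2}{8K\eps} + O(a^2) \Big) Np.
\]
As $a^2 = 4(K/\eps)^{2/3}$, the final face has the required size.
\end{proof}

It remains to prove the lower bound. Disjoint cliques are extremal for the last stage above, but a fingerprint can also convey information through the choice of which vertices it includes. To make this useless, we remove a few edges from each clique. We then count containers, in the spirit of the lower bounds in \cite{st}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T_0 = (K-1)^2/(8K\eps)$ and choose $\gamma \in (0, 1/8]$ with $T \le (1 - 8\gamma) T_0$. Fix an integer $r$ so large that $\beta = 2e^{-\gamma r}$ satisfies $e r \beta^\gamma < 1$. Let $b$ be large in terms of $r$ and $\gamma$, and put $M = b \lceil e^{2\gamma r} \rceil$.

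There are $r$-element sets $A_1, \dots, A_M \subseteq [b]$ such that every $X \subseteq [b]$ with $|X| \le (1-\gamma) b$ contains $A_i$ for at most $\beta M$ indices $i$. Indeed, choose them independently and uniformly at random. Each lies in a given $X$ with probability at most $\beta/2$. By Hoeffding's inequality, the property fails for $X$ with probability at most $e^{-\beta^2 M/2} \le e^{-2b}$, and there are at most $2^b$ sets $X$. Let $B$ be the graph on $[b]$ whose edges are the pairs contained in no $A_i$. It misses only $O(b)$ pairs, so any set of more than $(1-\gamma) b$ vertices spans at least $(1 - 2\gamma) b^2/2$ edges.

Let $k$ be large and $n = kb$. The hypergraph $\cH$ consists of $k$ disjoint copies of $B$, together with $\lceil n/(K-1) \rceil \ge N/K$ further vertices, each forming a singleton edge. Thus $N/n \to K/(K-1)$ as $k \to \infty$. Give each graph edge measure $w = 4\eps/(nb)$, which amounts to less than $2\eps \le 1$ in total, and share the remaining measure equally among the singleton edges. As $K > 1 + 4\eps$, we have $bw \le K/N$ for large $k$. The resulting measure $\nu$ is therefore $(p,K)$-uniformly-spread for $p = wN/K \le 1$. Moreover,
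\[
  T_0 Np = \frac{(K-1)^2 N^2}{2K^2 n^2} \, k = (1 + o(1)) \frac{k}{2},
\]
so $Np \to \infty$, and $TNp + 1 \le (1/2 - 3\gamma) k$ for large $k$.

Suppose that the desired fingerprints and containers exist, and consider one fingerprint $F$. Its container $C(F)$ spans fewer than $\eps/w = kb^2/4$ graph edges. It thus has more than $(1-\gamma) b$ vertices in at most $k/(2 - 4\gamma) \le (1/2 + 2\gamma) k$ copies of $B$. Consequently, at least $\gamma k$ copies are disjoint from $F$ and contain at most $(1-\gamma) b$ vertices of $C(F)$.

Form an independent set $I$ by picking, independently in each copy, the set $A_i$ for a uniformly random index $i$. Then
\[
  \Pr\big(F \subseteq I \subseteq C(F) \cup F\big) \le \beta^{\gamma k} \Pr(F \subseteq I).
\]
We sum this over all fingerprints $F$. Since $|I| = rk$ and $|F| \le k$, we get
\[
  1 \le \beta^{\gamma k} \sum_{i \le k} \binom{rk}{i} \le (e r \beta^\gamma)^k < 1,
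\]
a contradiction.
\end{proof}

\end{document}
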